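\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oo}{\mathfrak o}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[The $p$-adic Ponzano--Regge formula]{The Ponzano--Regge formula for tetrahedral symbols over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Ponzano--Regge formula for the tetrahedral (or $6j$) symbol of a ternary orthogonal group over a $p$-adic field, $p\neq 2$. The formula covers highly ramified principal series and supercuspidal representations in any combination, is uniform in $p$, and has no error term. The proof uses vectors microlocalized along the faces of a $p$-adic tetrahedron. We evaluate the integral of the product of their matrix coefficients by $p$-adic stationary phase.
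\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Label the edges of a tetrahedron by irreducible representations of $\mathrm{SO}(3)$, of dimensions $2j_e+1$. Choosing an invariant unit tensor for each face and contracting along the edges gives a real number, the $6j$ symbol. Refining an estimate of Wigner \cite{Wig59} for its mean square, Ponzano and Regge \cite{PR68} predicted that for large labels
\begin{equation}\label{classical}
\{6j\}\sim \frac{1}{\sqrt{12\pi\,\mathrm{Vol}}}\cos\Big(\sum_e \big(j_e+\tfrac12\big)\phi_e+\frac{\pi}{4}\Big).
\end{equation}
Here $\mathrm{Vol}$ and $\phi_e$ are the volume and the exterior dihedral angles of the Euclidean tetrahedron with edge lengths $j_e+\frac12$. If there is no such tetrahedron, the symbol is exponentially small. This was proved by Roberts \cite{Rob99}; for other approaches see \cite{FL03,Cha10,KS13}.

Venkatesh and Wang \cite{VW26} have defined the symbol for ternary orthogonal groups over every local field, under the name \emph{tetrahedral symbol}. As they explain, it is the kernel behind certain spectral reciprocity formulas for automorphic forms (compare Reznikov \cite{Rez08}). They evaluate it for unramified representations, and give hypergeometric integrals for principal series.

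Over a $p$-adic field the analogue of large spin is large conductor. In this regime the local triple product integral, which belongs to a single face, has been studied by Hu \cite{Hu17}, and relative characters of $\mathrm{PGL}_2\times\mathrm{GL}_1$ by Hammonds \cite{Ham26}. To our knowledge, no counterpart of \eqref{classical} is known. The purpose of this paper is to prove one.

Let $F$ be a finite extension of $\mathbb Q_p$ with $p\ne2$, and let $B$ be a quaternion algebra over $F$, possibly split. Then $G=B^\times/F^\times$ is the special orthogonal group of the space $V$ of trace zero elements, with the quadratic form $x\mapsto x^2$. A quadratic \'etale subalgebra $E\subset B$ and a highly ramified unitary character $\theta$ of $E^\times/F^\times$ determine a tempered representation of $G$, and all irreducible tempered representations of large conductor arise in this way. For small $y\in E$ of trace zero we have $\theta(\exp y)=\psi(\xi y)$, where $\xi\in E$ has trace zero and $\psi$ is an unramified additive character. We regard $\ell=\xi^2\in F$ as a squared length.

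Number the faces of a tetrahedron by $1,\dots,4$. To the common edge $ij$ of two faces attach a representation $\pi_{ij}$, with data $E_{ij},\theta_{ij},\xi_{ij},\ell_{ij}$. Let $\{\Pi\}$ be the tetrahedral symbol (Definition \ref{defsymbol}), which is defined up to sign. Put
\[
\Gamma=\frac12\begin{pmatrix}
2\ell_{23}&\ell_{23}+\ell_{13}-\ell_{34}&\ell_{23}+\ell_{12}-\ell_{24}\\
\ell_{23}+\ell_{13}-\ell_{34}&2\ell_{13}&\ell_{13}+\ell_{12}-\ell_{14}\\
\ell_{23}+\ell_{12}-\ell_{24}&\ell_{13}+\ell_{12}-\ell_{14}&2\ell_{12}
\end{pmatrix},
\]
and for $\{i,j,k,l\}=\{1,2,3,4\}$ put
\[
\Delta=-\det\Gamma,\qquad
\Delta_i=\tfrac14(\ell_{ij}+\ell_{ik}-\ell_{il})^2-\ell_{ij}\ell_{ik},\qquad
R_{ij}=-\frac{\partial\Delta}{\partial\ell_{kl}}.
\]
Up to constants, $\Delta$ is the squared volume and $\Delta_i$ is the squared area of a face. We say that the face $i$ is \emph{realized} if $V$ contains three vectors with sum zero and squares $\ell_{ij},\ell_{ik},\ell_{il}$. Our main theorem is as follows.

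\begin{theorem}\label{main}
There is an absolute constant $A>0$ with the following property. Let $T=\max|\ell_{ij}|^{1/2}$. Suppose that the four faces are realized, and that
\begin{equation}\label{range}
|p|,\quad \frac{|\ell_{ij}|}{T^2},\quad \frac{|\Delta_i|}{T^4},\quad \frac{|\Delta|}{T^6}\ \ \ge\ T^{-1/A}
\end{equation}
for all $i\ne j$. If $\Delta$ is not a square in $F$, then $\{\Pi\}=0$. If $\Delta=S^2$ with $S\in F$, put $z_{ij}=R_{ij}+S\xi_{ij}\in E_{ij}^\times$. Then
\begin{equation}\label{formula}
\{\Pi\}=\pm\frac{\zeta^{1/2}+\zeta^{-1/2}}{|S|^{1/2}},\qquad
\zeta=\mu\prod_{i<j}\theta_{ij}(z_{ij}),
\end{equation}
where $\mu$ is the fourth root of unity
\begin{equation}\label{mu}
\mu=\Big(-1,\ S\prod_i\Delta_i\prod_{i<j}\ell_{ij}\Big)\prod_{i<j}\epsilon(z_{ij})\,
\gamma\Big(\frac{R_{ij}\Delta_i\alpha^2+2\Delta_i\Delta_j\alpha\beta+R_{ij}\Delta_j\beta^2}{2S}\Big).
\end{equation}
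Here $(\cdot,\cdot)$ is the Hilbert symbol, $\gamma$ is the Weil index of a quadratic form in $\alpha,\beta$, and $\epsilon$ is given by \eqref{epsilon}. For principal series $\epsilon=1$.
\end{theorem}

\begin{remark}
When $\Delta=S^2$, there is a tetrahedron in $V$ with the given squared lengths. Then $S$ plays the role of $6\,\mathrm{Vol}$, and $z_{ij}$ is the rotation about the edge $ij$ through twice the dihedral angle. So \eqref{formula} matches \eqref{classical} term by term. In particular, in the range \eqref{range} we have $|\{\Pi\}|\le 2|\Delta|^{-1/4}$, and the symbol vanishes exactly when $\Delta$ is a nonsquare or $\zeta=-1$.
\end{remark}

\begin{remark}
The hypothesis on the faces is the condition for the symbol to be defined (Remark \ref{admissible}). Condition \eqref{range} holds for all large dilates of a fixed nondegenerate shape, and it lets the shape degenerate at a polynomial rate. Suppose for example that $F=\mathbb Q_p$, that $n\ge A$, and that $p^{2n}\ell_{ij}$, $p^{4n}\Delta_i$, $p^{6n}\Delta$ are units. Then the theorem applies for every odd $p$, and \eqref{mu} reduces to $\mu=(p,-\Delta_1\Delta_2\Delta_3\Delta_4)^n$. We do not treat $p=2$, nor the nearly degenerate tetrahedra excluded by \eqref{range}.
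\end{remark}

The proof is completed in Section \ref{sec5}, and runs as follows. The symbol is the integral over $G^3$ of a product of six matrix coefficients, divided by four normalizing factors, and we are free to choose the test vectors. For each side of each face we take a vector which is microlocalized at that side and fixed by the small rotations about the normal of the face (Proposition \ref{vector}). The integrand then vanishes unless the four triangles nearly close up to a tetrahedron. This gives the vanishing statement. In the remaining case it leaves two small neighbourhoods, belonging to the tetrahedron and to its mirror image. There each matrix coefficient is exactly a Gaussian (Proposition \ref{local}), so the problem is reduced to a Gauss integral in five variables. Its determinant is computed in Section \ref{sec4}.

The method belongs to the orbit method of Howe \cite{How77} and Nelson--Venkatesh \cite{NV21}. Our vectors are anisotropic versions of Nelson's microlocal lifts \cite{Nel18} and of the minimal vectors of Hu--Nelson--Saha \cite{HNS19}. For $\mathrm{SU}(2)$, states averaged over rotations in the plane of a face were used by Kami\'nski and Steinhaus \cite{KS13}, who also meet the determinant of Section \ref{sec4}.

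Two further points are needed in the $p$-adic setting. The first is that $G$ need not be compact, and the three kinds of tori give different models of the representations. We construct the vectors and determine the support of their matrix coefficients in a way which does not depend on the model.

The second is that the eight Weil indices which would enter $\zeta^{1/2}$ and the normalizing factors need not be followed individually. We express the \emph{square} of each inner product as a trace, and read it off from the Harish-Chandra character. This is what makes $\mu$ explicit.

\section{Preliminaries}

\subsection{Notation}
Let $\oo,\pp,q$ and $\nu$ be the ring of integers of $F$, its maximal ideal, the size of the residue field and the valuation, so that $|b|=q^{-\nu(b)}$. The character $\psi$ is trivial on $\oo$ and not on $\pp^{-1}$, and $\oo$ has volume $1$. We write $\avg$ for an integral against a Haar measure of mass $1$.

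The Weil index \cite{Wei64} of $b\in F^\times$ depends only on $b$ modulo squares. It satisfies
\begin{equation}\label{gauss}
\int_\oo\psi(by^2)\,dy=\gamma(b)|b|^{-1/2}\qquad(|b|\ge1),
\end{equation}
and $\gamma(bb')=\gamma(b)\gamma(b')(b,b')$. For $Q\cong\sum b_iy_i^2$ put $\gamma(Q)=\prod\gamma(b_i)$. Then $\gamma(Q)^2=(-1,\det Q)$.

Let $e_B=1$ if $B$ is split and $e_B=-1$ otherwise. Let $\mathrm N$ be the reduced norm. For $x,y\in V$ write $xy=x\cdot y+x\times y$ with $x\cdot y\in F$ and $x\times y\in V$. The form $x\cdot(y\times z)$ is alternating, and
\begin{equation}\label{identities}
\begin{split}
(x\times y)\cdot(z\times w)&=(x\cdot w)(y\cdot z)-(x\cdot z)(y\cdot w),\\
\big(x\cdot(y\times z)\big)^2&=-\det\mathrm{Gram}(x,y,z).
\end{split}
\end{equation}
We write ${}^gx=gxg^{-1}$. For small $X\in V$ let $c(X)$ be the class of $1+X$ in $G$. The map $c$ is injective and $G$-equivariant, and
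\begin{equation}\label{law}
c(X)c(Y)=c\Big(\frac{X+Y+X\times Y}{1+X\cdot Y}\Big).
\end{equation}
We give the lattice with basis $x,y,z$ the volume $|x\cdot(y\times z)|$. The Haar measure on $G$ is normalized so that $c$ preserves measure near $0$.

\subsection{Parabolic and compact induction}
Let $E^0$ be the trace zero line of $E$. We take any $\xi\in E^0$ with $\theta(\exp y)=\psi(\xi y)$ for all $y\in E^0$ with $|y^2|\le|p|^2$. By \eqref{range}, $|\ell|$ exceeds a large power of $|p|^{-1}$.

If $E$ is split, the representation $\pi$ attached to $\theta$ is obtained by normalized induction from a Borel subgroup containing $E^\times/F^\times$. Its character at $z=r+s\xi$, $s\ne0$, is \cite[\S7]{JL70}
\begin{equation}\label{pscharacter}
\Theta_\pi(z)=\Big|\frac{\mathrm N(z)}{s^2\ell}\Big|^{1/2}\big(\theta(z)+\theta(z)^{-1}\big).
\end{equation}
If $E$ is a field, $\pi$ is obtained by compact induction. We use the following description of the inducing space.

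\begin{lemma}[{\cite[\S\S15, 19, 54, 56]{BH06}}]\label{BH}
Let $E$ be a field. Let $\mathcal L^0\subset E^0$ and $\mathcal L\subset E^\perp$ be the lattices defined by $|Y^2|\,|\ell|^{1/2}<q$. Let $\pi^\circ$ be the subspace of $\pi$ on which $c(X)$ acts by $\psi(\xi\cdot X)$ for all $X\in\mathcal L^0+\mathcal L$. Then $\pi^\circ$ is stable under $E^\times$, and $F^\times(1+\pp_E)$ acts on it by $\theta$.

If $E$ is unramified and $e_B(-1)^{\nu(\ell)/2}=-1$, then $\dim\pi^\circ=q$, and each $z\notin F^\times(1+\pp_E)$ has trace $-\theta(z)$ on $\pi^\circ$. In all other cases $\pi^\circ$ is a line on which $E^\times$ acts by $\theta$.
\end{lemma}

For $z=r+s\xi\in E^\times$ with $s\ne0$ we define
\begin{equation}\label{epsilon}
\epsilon(z)=\begin{cases}
e_B\,\gamma(\ell)\,(2rs,\ell)&\text{if }|r^2|>|s^2\ell|,\\
e_B\,(-1)^{\nu(\ell)/2}&\text{if }|r^2|\le|s^2\ell|\text{ and $E$ is an unramified field},\\
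1&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{The tetrahedral symbol}
Each of our representations is unitary and orthogonal. We fix an invariant inner product, linear in the first variable, and an invariant antiunitary involution $v\mapsto\bar v$. We write $gv$ for $\pi(g)v$.

Let $v_i=\bigotimes_{j\ne i}v_{ij}$ with $v_{ij}\in\pi_{ij}$. Thus each edge carries two vectors $v_{ij}$ and $v_{ji}$. The space of invariant functionals on $\bigotimes_{j\ne i}\pi_{ij}$ has dimension at most one \cite{Pra90}. Hence there is an invariant functional $\Lambda_i$, unique up to sign, with
\begin{equation}\label{Lambda}
\Lambda_i(v_i)\Lambda_i(v_i')=\int_G\prod_{j\ne i}\langle hv_{ij},\bar v'_{ij}\rangle\,dh.
\end{equation}

\begin{definition}[\cite{VW26}]\label{defsymbol}
Suppose that all $\Lambda_i$ are nonzero. Put $h_1=1$. The tetrahedral symbol is the constant $\{\Pi\}$ such that, for all choices of the vectors,
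\begin{equation}\label{symbol}
\{\Pi\}\prod_i\Lambda_i(v_i)=\int_{G^3}I(h)\,dh_2\,dh_3\,dh_4,\qquad
I(h)=\prod_{i<j}\langle h_iv_{ij},h_j\bar v_{ji}\rangle.
\end{equation}
\end{definition}

The integrals converge absolutely. This is clear if $G$ is compact. Otherwise the matrix coefficients are $\ll(1+d)q^{-d/2}$, where $d$ is the displacement of a base vertex of the tree. This settles \eqref{Lambda}. If four vertices span a subtree with $k$ edges, their six distances add up to at least $3k$. The number of such configurations with one vertex fixed is at most $q^k$ times a polynomial in $k$, and this settles \eqref{symbol}. The right side of \eqref{symbol} is an integral over $G\backslash G^4$, so it is $G^4$-invariant and the constant $\{\Pi\}$ exists.

\subsection{Rescaling}
From now on we assume \eqref{range}. Choose $\lambda,\eta,\eta_0\in F$ whose absolute values are within a factor $q$ of
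\[
T,\qquad T^{-2/5},\qquad T^{-3/8}
\]
respectively, with $|\lambda|\ge T$. Put
\[
a_{ij}=\ell_{ij}/\lambda^2,\qquad d_i=\Delta_i/\lambda^4,\qquad r_{ij}=R_{ij}/\lambda^4.
\]
These all lie in $\oo$.

Fix a maximal order $\mathcal O\subset B$, and let $\|X\|=\min\{|b|:X\in b\mathcal O\}$. We write $X=O(b)$ if $\|X\|\le T^{C/A}|b|$ for an absolute constant $C$. The three numbers
\begin{equation}\label{small}
\eta/\eta_0,\qquad (\lambda\eta^2)^{-1},\qquad \lambda\eta_0^3
\end{equation}
have absolute value at most $T^{-1/40+C/A}$. Only finitely many constants $C$ occur below. We take $A$ so large that every scalar we meet which is $O(b)$, with $b$ in \eqref{small}, lies in $\pp$. In particular $\psi(\lambda\,O(\eta_0^3))=1$.

We call a basis $x,y,z$ of $V$ \emph{good} if $x,y,z$ and $1/(x\cdot(y\times z))$ are $O(1)$. If the inner products of $X$ with a good basis are $O(b)$, then so are $X$ and its coordinates.

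\begin{lemma}\label{nearidentity}
Let $x_1,x_2,x_1\times x_2$ be a good basis. Suppose that ${}^hy_k=y_k'$ for $k=1,2$, where $y_k$ and $y_k'$ are both $x_k+O(\eta)$. Then $h=c(O(\eta))$.
\end{lemma}

\begin{proof}
We have ${}^hy=y+O(\eta)$ for $y$ in the good basis $y_1,y_2,y_1\times y_2$. Represent $h$ by $b+X$ with $\max(|b|,\|X\|)=1$. Then $2X\times y=({}^hy-y)(b+X)=O(\eta)$ for these $y$. So $X$ has inner products $O(\eta)$ with the cross products of the basis vectors, which again form a good basis. Hence $X=O(\eta)$ and $|b|=1$.
\end{proof}

\subsection{Triangles and tetrahedra}
Suppose that the face $i$ is realized. Then there are $x_{ij}\in V$, $j\ne i$, with
\begin{equation}\label{triangle}
x_{ij}^2=a_{ij},\qquad \sum_{j\ne i}x_{ij}=0.
\end{equation}
These vectors generate an order of $B$, so after a conjugation they lie in $\mathcal O$. The normal $N_i=\pm x_{ij}\times x_{ik}$ satisfies $N_i^2=d_i$.

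\begin{lemma}\label{tetrahedron}
Suppose that $\Delta=S^2$, and put $s=S/\lambda^3$. Then the four triangles \eqref{triangle} and their normals can be chosen of size $O(1)$ and such that
\[
x_{ji}=-x_{ij},\qquad \sum_iN_i=0,\qquad N_iN_j=r_{ij}+sx_{ij}.
\]
For distinct $i,j,k$ we then have $x_{ij}\cdot(x_{jk}\times x_{ki})=\pm s$.
\end{lemma}

\begin{proof}
Start from the face $1$, and put $p_2=-x_{13}$, $p_3=x_{12}$, $p_4=0$. Define $p_1=O(1)$ by
\[
p_1\cdot p_2=\Gamma_{12}/\lambda^2,\qquad p_1\cdot p_3=\Gamma_{13}/\lambda^2,\qquad p_1\cdot(p_2\times p_3)=-s.
\]
By \eqref{identities}, the matrices $\mathrm{Gram}(p_1,p_2,p_3)$ and $\Gamma/\lambda^2$ have the same determinant. They agree outside the first entry, whose cofactor is $-d_1\neq0$, so they are equal.

Put $x_{ij}=p_k-p_l$ for each even permutation $(i,j,k,l)$. Put $N_1=p_2\times p_3$, $N_2=p_3\times p_1$, $N_3=p_1\times p_2$ and $N_4=-N_1-N_2-N_3$. By \eqref{identities} we have $N_1\times N_2=sp_3=sx_{12}$. Also $N_1\cdot N_2$ is minus the $(1,2)$ cofactor of $\Gamma/\lambda^2$, which is $r_{12}$. The other cases follow by symmetry.
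\end{proof}

\section{Evaluation of local integrals}

In this section $\pi$ is one of the six representations, with data $E,\theta,\xi,\ell$, and $a=\ell/\lambda^2$. A \emph{frame} is a pair of orthogonal vectors $x,n\in V$ such that $x^2=a$ and $x,n,1/n^2$ are $O(1)$. Given a frame, we embed $E$ in $B$ by $\xi\mapsto\lambda x$. The stabilizer of $x$ is then $G_x=E^\times/F^\times$. Since $1+y$ is a scalar multiple of $\exp(y+y^3/3+\cdots)$, we have
\begin{equation}\label{thetanear1}
\theta(1+\kappa x)=\psi(\lambda a\kappa)\qquad(\kappa\in\eta_0\oo).
\end{equation}

\subsection{Basics of microlocalized vectors}
To a frame we attach
\[
L=\oo\eta_0\,x+\oo\eta\,n+\oo\delta\,xn,\qquad \delta=(\lambda\eta an^2)^{-1},
\]
together with $J=c(L)$ and $\chi(c(X))=\psi(\lambda x\cdot X)$. The elements of $L$ are $O(\eta_0)$, and $L$ contains the vectors which are $O(\eta_0^2)$. Since $x\cdot(n\times xn)=-an^2$, we have $\lambda x\cdot(X\times Y)\in\oo$ for $X,Y\in L$. By \eqref{law}, $J$ is a compact open subgroup and $\chi$ is a character of $J$.

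Let $L',J',\chi'$ be attached to a second frame $(x',n')$. We say that $g$ \emph{intertwines} $\chi$ with $\chi'$ if $\chi(j)=\chi'(gjg^{-1})$ on $J\cap g^{-1}J'g$. This holds whenever $\langle gv,v'\rangle\ne0$ for eigenvectors $v,v'$ with characters $\chi,\chi'$.

\begin{lemma}\label{support}
Suppose that $g$ intertwines $\chi$ with $\chi'$.
\begin{enumerate}
\item There are $y=x+O(\eta)$ and $y'=x'+O(\eta)$ with ${}^gy=y'$.
\item If $x=x'$, then $g\in J'G_xJ$.
\item If $x=x'$ and $g=c(O(\eta))$, then $g\in J'J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L^*$ be the dual of $L$ for the pairing $\lambda X\cdot Y$. The hypothesis says that ${}^gx-x'$ lies in $({}^gL\cap L')^*={}^gL^*+L'^*$. So ${}^gy=y'$ for some $y\in x+L^*$ and $y'\in x'+L'^*$. Explicitly,
\[
y=u_0x+u_1n+u_2\,xn,\qquad u_0\in1+(\lambda\eta_0a)^{-1}\oo,\quad u_1\in a\delta\oo,\quad u_2\in\eta\oo.
\]
This proves (1).

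Write $y^2=b^2a$ with $b\in1+\pp$. The element $j=ab+yx$ satisfies $j\,bx=yj$. In $G$ it equals
\[
c\Big(-\frac{u_2an+u_1\,xn}{a(b+u_0)}\Big),
\]
so $j\in J$ and $j=c(O(\eta))$. If $x=x'$, we find $j'\in J'$ for $y'$ in the same way, with the same $b$. Then $j'^{-1}gj$ fixes $x$, which proves (2). In case (3) this element is $c(\kappa x)$ with $\kappa=O(\eta)$, so it lies in $J$.
\end{proof}

\begin{proposition}\label{vector}
The vectors of $\pi$ on which $J$ acts by $\chi$ form a line. This line contains a unit vector $v=v(x,n)$, unique up to sign, with $nv=\bar v$.
\end{proposition}

\begin{proof}
We first show that the space is nonzero.

\textbf{Case 1. $E$ is split.} Let $P\supset G_x$ be a Borel subgroup. The elements of $P\cap J$ are of the form $c(\kappa x+Y)$, with $Y\in x^\perp$ in the nilradical. By \eqref{thetanear1}, $\theta$ and $\chi$ agree on them. So the induced representation contains an eigenfunction supported on $PJ$.

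\textbf{Case 2. $E$ is a field.} The group $J_0=c(\oo\eta_0x+\oo\delta n+\oo\delta xn)$ is normal in $J$, with quotient $\eta\oo/\delta\oo$. Its elements can be written as $c(\kappa x)c(Y)$ with $\kappa\in\eta_0\oo$, $Y\in x^\perp$ and $Y=O(\delta)$. Such $Y$ lie in $\mathcal L$, so $J_0$ acts on $\pi^\circ$ by $\chi$. Decomposing under $J/J_0$, we find an eigenvector of $J$ with character $\psi(\lambda y\cdot X)$, where $y=x+un$ and $u=O(\eta)$. The element $k=c(u\,xn/2a)$ normalizes $J$, and ${}^ky=x+O(\eta^2)\in x+L^*$. Applying $k$ gives an eigenvector with character $\chi$.

The anti-involution $g\mapsto ng^{-1}n^{-1}$ preserves $J$ and $\chi$, and fixes $G_x$ pointwise. By Lemma \ref{support}(2) it acts trivially on the Hecke algebra of $(J,\chi)$. This algebra is therefore commutative, and the eigenspace is a line. Finally, the antiunitary map $v\mapsto n\bar v$ preserves this line, so it fixes exactly two unit vectors in it.
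\end{proof}

Note that $\overline{v(x,n)}=\pm v(-x,n)$.

\subsection{\texorpdfstring{Stationary phase over $F$}{Stationary phase over F}}

\begin{lemma}\label{stationary}
Let $Q$ be a quadratic form on $F^k$, $k\le5$, whose coefficients are $O(1)$, with $1/\det Q=O(1)$. Let $M$ be a lattice containing $b\eta\oo^k$, where $1/b=O(1)$. Then
\[
\int_M\psi(\lambda Q(y))\,dy=\gamma(\lambda Q)\,|\lambda|^{-k/2}|\det Q|^{-1/2}.
\]
\end{lemma}

\begin{proof}
The dual of $M$ for $\lambda Q$ consists of vectors which are $O(1/\lambda\eta)$, so it lies in $M$. In an orthogonal basis of $M$, the coefficients of $\lambda Q$ therefore have absolute value at least $1$. Now apply \eqref{gauss}.
\end{proof}

Let $t=r+sx$, where $r,s,1/s$ and $1/\mathrm N(t)$ are $O(1)$. We consider the following average of the character of $\pi$:
\[
\mathcal A(t)=\avg_{\kappa\in\eta_0\oo}\Theta_\pi\big(t\,c(\kappa x)\big)\,\psi(-\lambda a\kappa).
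\]

\begin{lemma}\label{transverse}
For $Y\in x^\perp$ with $Y=O(\eta_0)$ we have
\[
\avg_{\kappa\in\eta_0\oo}\Theta_\pi\big(t\,c(\kappa x+Y)\big)\,\psi(-\lambda a\kappa)=\mathcal A(t)\,\psi\Big(\frac{\lambda rY^2}{2s}\Big).
\]
\end{lemma}

\begin{proof}
The element $t(1+\kappa x+Y)$ has trace $2(r+sa\kappa)$ and norm $\mathrm N(t)(1-a\kappa^2-Y^2)$. It is therefore conjugate in $G$ to $t\,c(\kappa^*x)$, where
\[
\frac{r+sa\kappa^*}{\sqrt{1-a\kappa^{*2}}}=\frac{r+sa\kappa}{\sqrt{1-a\kappa^2-Y^2}}.
\]
By Hensel's lemma this defines an isometry $\kappa\mapsto\kappa^*$ of $\eta_0\oo$, and
\[
\kappa^*=\kappa+\frac{rY^2}{2sa}+O(\eta_0^3).
\]
The lemma follows by changing variables.
\end{proof}

The next lemma is a form of the classical character formulas (compare \cite{SS68}). We derive it in order to fix the signs.

\begin{lemma}\label{average}
We have $\mathcal A(t)=|\mathrm N(t)/s^2a|^{1/2}\,\epsilon(t)\theta(t)$.
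\end{lemma}

\begin{proof}
If $E$ is split, insert \eqref{pscharacter} and \eqref{thetanear1}. The second term averages to zero because $2\lambda a\eta_0\notin\oo$.

Let $E$ be a field. Put $b=\lambda r/2s$, and note that $t=r+(s/\lambda)\xi$. By Lemma \ref{BH} and \eqref{thetanear1}, $\pi^\circ$ is the eigenspace of the group $c(\oo\eta_0x+\mathcal L)$ for the character $\psi(\lambda x\cdot X)$. Hence Lemma \ref{transverse} gives
\begin{equation}\label{tracecirc}
\tr(t\mid\pi^\circ)=\mathcal A(t)\avg_{Y\in\mathcal L}\psi(bY^2).
\end{equation}
The form $Y^2$ on $x^\perp$ is equivalent to $n^2(y_1^2-\ell y_2^2)$, and $(n^2,\ell)=e_B$. Let $Y_1,Y_2$ be an orthogonal basis of $\mathcal L$. The two numbers $|Y_k^2|\,|\ell|^{1/2}$ are $q^{1/2}$ and $q^{-1/2}$ if $E$ is ramified. They both equal $1/\dim\pi^\circ$ if $E$ is unramified.

If $|r^2|\le|s^2a|$, then $|bY_k^2|\le1$. The average in \eqref{tracecirc} is $1$, and the claim follows from Lemma \ref{BH}.

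If $|r^2|>|s^2a|$, then $|bY_k^2|\ge1$, and the left side of \eqref{tracecirc} is $\theta(t)\dim\pi^\circ$. By \eqref{gauss} the average equals
\[
\gamma(bn^2)\gamma(-bn^2\ell)\,|\ell/b^2|^{1/2}\dim\pi^\circ
= e_B\,\gamma(-\ell)\,(b,\ell)\,\Big|\frac{s^2a}{\mathrm N(t)}\Big|^{1/2}\dim\pi^\circ.
\]
Since $\gamma(-\ell)^{-1}=\gamma(\ell)$, the claim follows again.
\end{proof}

\subsection{The matrix coefficient of an edge}

\begin{proposition}\label{local}
Let $(x,n)$ and $(x,n')$ be frames. Write $t=nn'=r+sx$, and suppose that $1/s=O(1)$. Let $v=v(x,n)$ and $v'=v(x,n')$.
\begin{enumerate}
\item Let $g=c(X)$ with $X=\alpha n+\beta n'+\kappa x=O(\eta)$. Then $\langle gv,v'\rangle=0$ unless $\alpha,\beta\in\eta\oo$. If $\alpha,\beta\in\eta\oo$, then
\[
\langle gv,v'\rangle=\langle v,v'\rangle\,
\psi\Big(\lambda\,\frac{{}^gn\cdot n'-r}{2s}-\lambda\,\frac{r\,(x\cdot X)^2}{sa}\Big).
\]
\item With $Q(\alpha,\beta)=(rn^2\alpha^2+2n^2n'^2\alpha\beta+rn'^2\beta^2)/2s$, we have
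\[
\langle v,v'\rangle^2=|\lambda\eta^2sa|^{-1}\,\epsilon(t)\,\theta(t)\,\gamma(\lambda Q).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The basis $n,n',x$ is good. Put $M=\oo\eta n+\oo\eta n'+\oo\eta_0x$. Then $c(M)$ is a group containing $J$ and $J'$. Let $X=\alpha n+\beta n'+\kappa x\in M$. Using \eqref{law} and $n\times n'=sx$, we get
\begin{equation}\label{factor}
c(X)=c(\beta n')\,c(\kappa'x+Z)\,c(\alpha n),\qquad \kappa'=\kappa+s\alpha\beta+O(\eta_0^3),
\end{equation}
where $Z\in x^\perp$ and $Z=O(\eta_0^2)$. The middle factor lies in $J$. Thus $J'J=c(M)$, and the vanishing in (1) follows from Lemma \ref{support}(3).

By \eqref{factor} we have $\langle gv,v'\rangle=\langle v,v'\rangle\psi(\lambda a\kappa')$ for $g\in c(M)$. The outer factors in \eqref{factor} fix $n'$ and $n$, and $(Z\times n)\cdot n'=sZ\cdot x=0$. Therefore
\[
{}^gn\cdot n'=\Big(\frac{1+\kappa'x}{1-\kappa'x}\,n\Big)\cdot n'+O(\eta_0^3)
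=r+2sa\kappa'+2ra\kappa^2+O(\eta_0^3).
\]
Solving for $a\kappa'$ and using $a\kappa=x\cdot X$ completes the proof of (1).

We turn to (2). Since $nv=\bar v$ and $n'v'=\bar v'$, we have
\[
\langle v,v'\rangle=\langle\bar v',\bar v\rangle=\langle n'v',nv\rangle=\langle tv',v\rangle.
\]
Let $e=\avg_{j\in J}\chi(j)^{-1}\pi(j)$, and define $e'$ similarly. By Proposition \ref{vector} these are the orthogonal projections onto $v$ and $v'$. Hence
\[
\langle v,v'\rangle^2=\tr\big(\pi(t)e'e\big)
=\avg_{X\in M}\Theta_\pi\big(t\,c(X)\big)\,\psi\big(-\lambda a(\kappa+s\alpha\beta)\big),
\]
where we used \eqref{factor}. Apply Lemma \ref{transverse} with $Y=\alpha n+\beta n'$. Since $r^2-s^2a=\mathrm N(t)=n^2n'^2$, we have $rY^2/2s-sa\alpha\beta=Q(\alpha,\beta)$. So
\[
\langle v,v'\rangle^2=\mathcal A(t)\avg_{\alpha,\beta\in\eta\oo}\psi\big(\lambda Q(\alpha,\beta)\big).
\]
As $\det Q=a\mathrm N(t)/4$, Lemmas \ref{stationary} and \ref{average} give (2).
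\end{proof}

\section{The Hessian}\label{sec4}

In this section we use the tetrahedron of Lemma \ref{tetrahedron}. Put
\[
m_{ij}=r_{ij}^2-d_id_j=s^2a_{ij}.
\]
Let $P\subset F^6$ be the space of functions $\sigma=(\sigma_{ij})$ on the edges with sum zero. For $\sigma\in P$, let $W(\sigma)\in V$ be the unique vector with
\[
W(\sigma)\cdot N_i=\sum_{j\ne i}\sigma_{ij}\qquad(1\le i\le4).
\]
The quadratic form which will appear in \eqref{symbol} is
\[
H(\sigma)=W(\sigma)^2-\sum_{i<j}\frac{r_{ij}}{m_{ij}}\sigma_{ij}^2.
\]

\begin{lemma}\label{hessian}
In a basis of $P\cap\mathbb Z^6$ we have
\[
\det H=-s^{-8}\prod_id_i\prod_{i<j}a_{ij}^{-1}.
\]
\end{lemma}

\begin{proof}
Let $K=(N_i\cdot N_j)$, a $4\times4$ matrix with row sums zero. Its principal $3\times3$ minors all equal $g=-s^4$. We regard $r=(r_{ij})$ as six independent variables, with $d_i=-\sum_jr_{ij}$. We shall prove the identity of rational functions
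\begin{equation}\label{detH}
\det H=g\prod_id_i\prod_{i<j}m_{ij}^{-1},
\end{equation}
so we may take $r$ generic.

Define linear maps $\rho:F^6\to F^4$ and $\tau:F^4\to F^6$ by
\[
(\rho b)_i=-d_i^{-1}\sum_{j\ne i}b_{ij},\qquad (\tau u)_{ij}=(u_i+u_j)r_{ij}.
\]
Put $\Phi=2-\tau\rho$. Let $\Psi$ be the differential of $r\mapsto(\log m_{ij})$. For $u=\rho b$ one finds $\sum_j(\Phi b)_{ij}=-(Ku)_i$. Hence $\Phi b\in P$ and $W(\Phi b)=-\sum u_iN_i$. The bilinear form of $H$ therefore satisfies
\[
H(\Phi b,\sigma)=-\sum_{i<j}\sigma_{ij}\,\frac{2r_{ij}b_{ij}-(u_i+u_j)d_id_j}{m_{ij}}
=-\sum_{i<j}\sigma_{ij}(\Psi b)_{ij}.
\]
We have $\Phi r=0$ and $\Psi r=(2,\dots,2)$. So $\Phi$ and $\Psi$ induce maps $\bar\Phi:F^6/Fr\to P$ and $\bar\Psi:F^6/Fr\to P^*$, and
\[
\det H=-\det\bar\Psi/\det\bar\Phi.
\]
Here $F^6/Fr$ carries the contraction of the standard volume form with $r$.

The $r_{ij}$ are linear coordinates of the symmetric matrix $(N_i\cdot N_j)_{i,j\le3}$, and the $m_{ij}$ are linear coordinates of its adjugate. The Jacobian of the adjugate map is a relative $\mathrm{GL}_3$-invariant of degree $6$, so it is a constant multiple of $g^2$. Thus $\det\bar\Psi=\frac12\det\Psi$ is a constant multiple of $g^2/\prod m_{ij}$.

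Next, $2-\rho\tau=D^{-1}K$ with $D=\mathrm{diag}(d_i)$. Hence
\[
\det(z+\Phi)=(z+2)^2\det(z+D^{-1}K).
\]
Comparing coefficients of $z$ gives $\det\bar\Phi\cdot\sum_{i<j}r_{ij}=4g\sum d_i/\prod d_i$. Therefore $\det\bar\Phi=-8g/\prod d_i$. This proves \eqref{detH} up to a constant factor.

To find the constant, take all $r_{ij}=1$. Then $d_i=-3$, $m_{ij}=-8$, $g=-16$, and
\[
H(\sigma)=\frac18\sum_{i<j}\sigma_{ij}^2-\frac14\sum_i\Big(\sum_{j\ne i}\sigma_{ij}\Big)^2.
\]
On $P$ this form has the eigenvalue $1/8$ twice (where $\sigma_{ij}=\sigma_{kl}$) and $-3/8$ three times (where $\sigma_{ij}=-\sigma_{kl}$). The lattice $P\cap\mathbb Z^6$ has discriminant $6$. So both sides of \eqref{detH} equal $-3^4/2^{14}$.
\end{proof}

We also need the Jacobian of the linear map
\[
\sigma:V^4/V\to P,\qquad \sigma_{ij}(X)=x_{ij}\cdot(X_i-X_j).
\]

\begin{lemma}\label{exact}
Let $D_0\subset V$ be the lattice dual to $\oo x_{23}+\oo x_{31}+\oo x_{12}$, which has volume $|s|^{-1}$. Then the sequence
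\[
0\longrightarrow\bigoplus_i\oo\,s^{-1}N_i\longrightarrow D_0^4/D_0\xrightarrow{\ \sigma\ }P\cap\oo^6\longrightarrow0
\]
is exact.
\end{lemma}

\begin{proof}
Put $\omega_{ij}=x_{ij}\cdot X_i$, so that $\sigma_{ij}=\omega_{ij}+\omega_{ji}$. The map $X_i\mapsto(\omega_{ij})_j$ takes $D_0$ onto the integral triples with sum zero, and its kernel is $\oo s^{-1}N_i$. Differences of adjacent edges generate $P\cap\oo^6$, so $\sigma$ is onto.

If $\sigma(X)=0$, then the $\omega_{ij}$ satisfy the same linear relations as the $x_{ij}$. So $\omega_{ij}=x_{ij}\cdot X_0$ for a single $X_0\in D_0$, which gives exactness in the middle. The first map is injective because $N_1$ and $N_2$ are independent.
\end{proof}

\section{Completion of the proof}\label{sec5}

For each face we take a triangle \eqref{triangle} of size $O(1)$, with normal $N_i$. If $\Delta$ is a square, we take those of Lemma \ref{tetrahedron}. Our test vectors are
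\[
v_{ij}=v(x_{ij},N_i)\in\pi_{ij}.
\]

\begin{lemma}\label{face}
We have $\Lambda_i(v_i)^2=|\lambda^2\eta d_i|^{-1}$.
\end{lemma}

\begin{proof}
Since $\bar v_{ij}=N_iv_{ij}$, a translation in \eqref{Lambda} gives
\[
\Lambda_i(v_i)^2=\int_G\prod_{j\ne i}\langle hv_{ij},v_{ij}\rangle\,dh.
\]
If the integrand is nonzero, then $h=c(O(\eta))$ by Lemmas \ref{support}(1) and \ref{nearidentity}. By Lemma \ref{support}(3), $h$ then lies in all three groups $J$. On their intersection the integrand is $1$, because $\sum_jx_{ij}=0$.

The intersection of the three lattices $L$ consists of the vectors $\alpha N_i+Y$ with
\[
\alpha\in\eta\oo,\qquad Y\in N_i^\perp,\qquad Y\cdot(x_{ij}N_i)\in(\lambda\eta)^{-1}\oo\quad(j\ne i).
\]
Indeed, the last conditions force $Y=O(1/\lambda\eta)$, so the conditions involving $\eta_0$ hold automatically. Any two of the last conditions imply the third. The Gram determinant of $x_{ij}N_i$ and $x_{ik}N_i$ is $-d_i^3$. So the volume is $|\eta||d_i|^{1/2}\cdot|\lambda\eta|^{-2}|d_i|^{-3/2}$.
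\end{proof}

\begin{remark}\label{admissible}
The face $i$ is realized exactly when $(\ell_{ij},\Delta_i)=e_B$. If it is not realized in $B$, it is realized in the other quaternion algebra. The Jacquet--Langlands correspondence preserves $\xi$ \cite[\S56]{BH06}, so Lemma \ref{face} produces an invariant trilinear form for that algebra. By Prasad's dichotomy \cite{Pra90} there is then none for $B$, and the symbol is not defined.
\end{remark}

\begin{lemma}\label{localization}
If $\Delta$ is not a square, then $I(h)=0$ for all $h$. If $\Delta$ is a square and $I(h)\ne0$, then either $h_i=c(O(\eta))$ for all $i$, or $N_1h_iN_i=c(O(\eta))$ for all $i$.
\end{lemma}

\begin{proof}
Suppose that $I(h)\ne0$. By Lemma \ref{support}(1) there are $y_{ij}=x_{ij}+O(\eta)$ with ${}^{h_i}y_{ij}=-{}^{h_j}y_{ji}$. Put
\[
p_1'={}^{h_2}y_{23},\qquad p_2'={}^{h_3}y_{31},\qquad p_3'={}^{h_1}y_{12}.
\]
Any two of these vectors come from a common face. For instance $p_2'\cdot p_3'=-y_{13}\cdot y_{12}$. Hence their Gram matrix is $\Gamma/\lambda^2+O(\eta)$, whatever the size of the $h_i$. By \eqref{identities},
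\[
\big(p_1'\cdot(p_2'\times p_3')\big)^2=\Delta/\lambda^6+O(\eta).
\]
So $\Delta$ is a square, and $p_1'\cdot(p_2'\times p_3')=\pm s+O(\eta)$.

Replacing $h_i$ by $N_1h_iN_i$ and $y_{ij}$ by $-{}^{N_i}y_{ij}$ preserves the relations above. It reflects the $p_k'$ in the plane $N_1^\perp$, and so changes this sign. We may therefore assume that the sign is the same as for the vectors $p_k$ of Lemma \ref{tetrahedron}.

Since $h_1=1$, we have $p_k'=p_k+O(\eta)$ for $k=2,3$. Taking inner products with the good basis $p_2',p_3',p_2'\times p_3'$ gives $p_1'=p_1+O(\eta)$. Now Lemma \ref{nearidentity} applies to $h_2$ with the edges $21,23$, and to $h_3$ with the edges $31,32$. It then applies to $h_4$ with the edges $41,42$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Delta$ is not a square, Lemmas \ref{face} and \ref{localization} give $\{\Pi\}=0$.

Let $\Delta=S^2$. The two cases of Lemma \ref{localization} are disjoint, because $N_1N_2=r_{12}+sx_{12}$ is not $c(O(\eta))$. They are exchanged by the measure preserving involution $h_i\mapsto N_1h_iN_i$. This involution replaces $I(h)$ by its complex conjugate, since $N_iv_{ij}=\bar v_{ij}$. The numbers $\Lambda_i(v_i)$ are real by Lemma \ref{face}. Hence
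\begin{equation}\label{twoterms}
\{\Pi\}=w+\bar w,\qquad w=\prod_i\Lambda_i(v_i)^{-1}\int_{h_i=c(O(\eta))}I(h)\,dh.
\end{equation}

Write $h_i=c(X_i)$ with $X_1=0$. Let $\mathcal M$ be the set of all $X$ with
\[
X_i-X_j\in\oo\eta N_i+\oo\eta N_j+Fx_{ij}\qquad(i\ne j).
\]
Adding these relations for three faces $i,j,k$, and using that $x_{ij},x_{jk},x_{ki}$ is a good basis, we see that the elements of $\mathcal M$ are $O(\eta)$. So $\mathcal M$ is a lattice. For $X=O(\eta)$ we have $h_j^{-1}h_i=c(X_i-X_j+O(\eta^2))$. We apply Proposition \ref{local}(1) to the frames $(x_{ij},N_i)$ and $(x_{ij},N_j)$. It shows that the integrand in \eqref{twoterms} is supported on $\mathcal M$. With $\sigma=\sigma(X)$ and $\rho_{ij}={}^{h_i}N_i\cdot{}^{h_j}N_j-r_{ij}$, its value there is
\[
I(h)=\prod_{i<j}\langle v_{ij},\bar v_{ji}\rangle\cdot
\psi\Big(\frac{\lambda}{2s}\sum_{i<j}\rho_{ij}-\lambda s\sum_{i<j}\frac{r_{ij}}{m_{ij}}\sigma_{ij}^2\Big).
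\]

Put $U=\sum_i{}^{h_i}N_i$. Since $\sum N_i=0$, we have $U=O(\eta)$ and
\[
U^2=2\sum_{i<j}\rho_{ij},\qquad U\cdot{}^{h_i}N_i=\sum_{j\ne i}\rho_{ij}.
\]
Also $\rho_{ij}=2s\sigma_{ij}+O(\eta^2)$, so $U=2sW(\sigma)+O(\eta^2)$. The last factor of $I(h)$ is therefore exactly $\psi(\lambda sH(\sigma))$.

The intersection of $\mathcal M$ with the kernel of $\sigma$ is $\bigoplus_i\oo\eta N_i$. By Lemmas \ref{exact}, \ref{stationary} and \ref{hessian},
\[
\begin{split}
\int_{\mathcal M}\psi\big(\lambda sH(\sigma(X))\big)\,dX
&=|s|^{-3}|\eta s|^4\int_{\sigma(\mathcal M)}\psi(\lambda sH(\sigma))\,d\sigma\\
&=\gamma(\lambda sH)\,|\eta|^4\,|s/\lambda|^{5/2}\prod_{i<j}|a_{ij}|^{1/2}\prod_i|d_i|^{-1/2}.
\end{split}
\]
Proposition \ref{local}(2) and Lemma \ref{face} give
\[
\begin{split}
\prod_{i<j}|\langle v_{ij},\bar v_{ji}\rangle|&=|\lambda\eta^2s|^{-3}\prod_{i<j}|a_{ij}|^{-1/2},\\
\prod_i|\Lambda_i(v_i)|&=|\lambda^2\eta|^{-2}\prod_i|d_i|^{-1/2}.
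\end{split}
\]
Combining the three formulas, we obtain $|w|=|\lambda^3s|^{-1/2}=|S|^{-1/2}$.

It remains to find the argument of $w^2$. By Lemma \ref{hessian} and $(-1,-1)=1$,
\[
\gamma(\lambda sH)^2=\Big(-1,\ S\prod_i\Delta_i\prod_{i<j}\ell_{ij}\Big).
\]
Under $\xi_{ij}\mapsto\lambda x_{ij}$ we have $z_{ij}=\lambda^4N_iN_j$. The binary form in \eqref{mu} is $\lambda^4$ times the form $\lambda Q$ of Proposition \ref{local}(2). That proposition now gives $w^2=\zeta/|S|$, and \eqref{twoterms} becomes \eqref{formula}.
\end{proof}

\end{document}
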